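\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\li}{li}

\begin{document}

\title[The prime geodesic theorem below $x^{2/3}$]{Averages of Zagier $L$-series and the prime geodesic theorem below $x^{2/3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis for quadratic Dirichlet $L$-functions, we prove that the error term in the prime geodesic theorem for the modular group is $O(x^{2/3}(\log x)^{-1/30})$. This goes below the bound $O(x^{2/3+\epsilon})$ of Soundararajan and Young.
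\end{abstract}

\keywords{Prime geodesic theorem; Zagier $L$-series; Kloosterman sums; Sato--Tate law; Kuznetsov trace formula}
\subjclass[2020]{Primary: 11F72; 11L05; 11M06}

\maketitle

\section{Introduction}

We study the average
\begin{equation}\label{average}
\sum_{3\le n\le X}\mathscr{L}_{n^2-4}(1)
\end{equation}
of the Zagier $L$-series, which is given for $\Re s>1$ by
\begin{equation}\label{def:L}
\mathscr{L}_{\Delta}(s)=\frac{\zeta(2s)}{\zeta(s)}\sum_{q=1}^{\infty}\frac{b_q(\Delta)}{q^{s}},
\end{equation}
where $b_q(\Delta)$ counts the residues $x\Mod{2q}$ with $x^2\equiv \Delta\Mod{4q}$.

Spectral decompositions for averages of these series were found in \cite{BF} and \cite{Bal}. A principal reason for studying such averages is that \eqref{average} counts closed geodesics on the modular surface. Let
\begin{equation*}
\Psi(x)=\sum_{N(P)\le x}\log N(P_0),
\end{equation*}
where $P$ runs over the hyperbolic conjugacy classes of $\PSL_2(\Z)$, $N(P)$ is the norm of $P$, and $P_0$ is the underlying primitive class. By the formula of Kuznetsov and Bykovskii (see \cite{Byk}, \cite{SY})
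\begin{equation}\label{eq:KB}
\Psi(x)=2\sum_{3\le n\le x^{1/2}+x^{-1/2}}\sqrt{n^2-4}\,\mathscr{L}_{n^2-4}(1).
\end{equation}

The Selberg trace formula gives $\Psi(x)=x+O(x^{3/4})$. Up to an $\epsilon$, the exponent was lowered to $35/48$ by Iwaniec \cite{Iwa}, to $7/10$ by Luo and Sarnak \cite{LS}, and to $71/102$ by Cai \cite{Cai}. Soundararajan and Young \cite{SY} obtained $2/3+\theta/6$, where $\theta$ is a subconvexity exponent for quadratic Dirichlet $L$-functions. For $\theta=1/6$ this is $25/36$, which Acosta Reche \cite{AR} recently improved to about $0.6936$. (Smaller exponents were announced in the preprint \cite{Kan}, but \cite{AR} still treats $25/36$ as the previous record, and we do not use that preprint.)

Under the generalized Riemann hypothesis, the theorem of Soundararajan and Young reads
\begin{equation}\label{eq:SY}
\Psi(x)=x+O(x^{2/3+\epsilon}).
\end{equation}
The exponent $5/8$ is derived in \cite{BFR} from an unproved conjecture on averages of Zagier $L$-series.

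The size $x^{2/3}$ is a natural barrier. Put $X=x^{1/2}$. The critical part of the error term in \eqref{average} is modelled by the sum
\begin{equation}\label{eq:model}
\sum_{q\asymp X^{2/3}}\frac{S(1,1;q)}{q}\,e\left(\frac{X}{q}\right).
\end{equation}
One can estimate \eqref{eq:model} by the Weil bound, by the Kuznetsov trace formula, or by converting it into character sums and using the Lindel\"of hypothesis. All three methods stop at $X^{1/3+\epsilon}$, which corresponds to \eqref{eq:SY}.

We show that the error term is nevertheless $o(x^{2/3})$. Throughout, GRH means the Riemann hypothesis for $L(s,\chi_D)$ for all fundamental discriminants $D>1$. Let
\begin{equation*}
\delta_0:=\frac{11}{24}-\frac{4}{3\pi}=0.0339\ldots>\frac{1}{30}.
\end{equation*}

\begin{thm}\label{thm:main1}
Assume GRH. For every $\delta<\delta_0$ we have
\begin{equation*}
\Psi(x)=x+O_{\delta}\left(\frac{x^{2/3}}{(\log x)^{\delta}}\right).
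\end{equation*}
\end{thm}

\begin{thm}\label{thm:main2}
Assume GRH. For every $\delta<\delta_0$ we have
\begin{equation*}
\sum_{3\le n\le X}\mathscr{L}_{n^2-4}(1)=X+O_{\delta}\left(\frac{X^{1/3}}{(\log X)^{\delta}}\right).
\end{equation*}
\end{thm}

For a positive non-square discriminant $d$, let $h(d)$ be the number of proper classes of primitive binary quadratic forms of discriminant $d$. Let $\varepsilon_d=(t+u\sqrt d)/2$, where $(t,u)$ is the least positive solution of $t^2-du^2=4$.

\begin{cor}\label{cor:class}
Assume GRH. For every $\delta<\delta_0$ we have
\begin{equation*}
\sum_{\varepsilon_d\le X}h(d)=\li(X^2)+O_\delta\left(\frac{X^{4/3}}{(\log X)^{1+\delta}}\right).
\end{equation*}
\end{cor}

\begin{remark}
A proof of the Riemann hypothesis for all Dirichlet $L$-functions, following work of Alp\"oge and Sernau, is presented in the recent preprint \cite[Theorem 1.1]{Liu}. Granting that theorem, the three results above are unconditional. We have not checked its proof and therefore keep GRH as a hypothesis. It enters only through inequality \eqref{eq:sound}.
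\end{remark}

\begin{remark}
The gain over $x^{2/3}$ is a power of the logarithm. We do not obtain a power of $x$. By our method this would require a power saving in \eqref{eq:model}.
\end{remark}

For the proof we cut the error term in \eqref{average} into pieces $B(H,V)$, in which $n$ lies within about $H$ of $X$ and the modulus $q$ has size $V=KH$. The sum \eqref{eq:model} corresponds to $H=X^{2/3}$ and $K=1$. In the relevant ranges we establish three estimates:
\begin{align}
B(H,V)&\ll (KH)^{1/2}(\log X)^{8/(3\pi)-1+\epsilon},\label{bound1}\\
B(H,V)&\ll (H/K)^{1/2}(\log X)^{1/4+\epsilon},\label{bound2}\\
B(H,V)&\ll XH^{-1}K^{-1/2}.\label{bound3}
\end{align}
The first one gains a power of $\log X$ but deteriorates as $K$ grows, so it must be combined with the second one, which loses a power of $\log X$. The geometric mean of the three bounds with weights $1/2$, $1/6$, $1/3$ is independent of $H$ and $K$. The gain outweighs the loss because $1-8/(3\pi)>1/12$.

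The ingredients have the following origins. The saving in \eqref{bound1} comes from the vertical Sato--Tate law of Katz \cite{Katz}, by an idea of Fouvry and Michel \cite{FM}; see also \cite{Xi}. Sono \cite{Sono} recently combined this idea with Shiu's theorem to save a power of the logarithm in Kuznetsov's bound for sums of Kloosterman sums. Our Lemma \ref{lem:abs} uses the same tools. Estimate \eqref{bound2} rests on a first moment bound for $|\mathscr{L}_{n^2-4}(1/2+it)|$ with $n$ in a short interval, which we prove by the method of Soundararajan \cite{Sou} and Harper \cite{Har}. Estimate \eqref{bound3} is a form, with no loss of logarithms, of the spectral argument in \cite{Iwa}, \cite{LS}, \cite{BF}. Instead of complete symmetric square $L$-functions it involves only short pieces of their Dirichlet series. A logarithmic gain in the related hyperbolic circle problem was obtained by other means in \cite{CCLR}.

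Section \ref{sec:prelim} lists the known results that we need. In Section \ref{sec:decomp} we reduce the problem to the sums $B(H,V)$. Estimates \eqref{bound1} and \eqref{bound2} are proved in Sections \ref{sec:kloost} and \ref{sec:moment}. Section \ref{sec:special} treats the Bessel transforms that are used in Section \ref{sec:spectra} to prove \eqref{bound3}. The three estimates are combined in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We write $e(x)=e^{2\pi ix}$ and denote the divisor function by $\tau$. The Fourier and Mellin transforms are
\begin{equation*}
\widehat{w}(\xi)=\int_{\R}w(u)e(-u\xi)\,du,\qquad \widetilde{W}(z)=\int_0^{\infty}W(y)y^{z-1}dy.
\end{equation*}
The parameter $X$ is always sufficiently large. Implied constants may depend on $\epsilon$.

\subsection{Zagier $L$-series}
For $n\ge3$ write $n^2-4=D_nf_n^2$, where $D_n>1$ is a fundamental discriminant. By \cite[Proposition 3]{Z}
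\begin{equation*}
\mathscr{L}_{n^2-4}(s)=L(s,\chi_{D_n})\sum_{d\mid f_n}\frac{\mu(d)\chi_{D_n}(d)}{d^{s}}\sum_{a\mid f_n/d}a^{1-2s}.
\end{equation*}
Hence $\mathscr{L}_{n^2-4}(s)$ is entire, and for $\Re s\ge1/2$
\begin{equation}\label{eq:convex}
|\mathscr{L}_{n^2-4}(s)|\le\tau(f_n)^2|L(s,\chi_{D_n})|\ll (n^2|s|)^{1/4+\epsilon}.
\end{equation}
The first inequality also shows that $\mathscr{L}_{n^2-4}(1)\ll n^{\epsilon}$.

For any $n\in\Z$ put
\begin{equation}\label{def:nu}
\nu_q(n):=\frac1q\sum_{k\Mod{q}}S(k^2,1;q)\,e\left(\frac{kn}{q}\right),
\end{equation}
where $S(a,b;q)$ is the Kloosterman sum. Trivially $|\nu_q(n)|\le q$. The next identity is well known and is also the starting point of \cite{Bal}.

\begin{lem}\label{lem:nu}
For $n\ge3$ and $\Re s>1$ we have
\begin{equation*}
\mathscr{L}_{n^2-4}(s)=\zeta(2s)\sum_{q=1}^{\infty}\frac{\nu_q(n)}{q^{s}}.
\end{equation*}
\end{lem}

\begin{proof}
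The substitution $x=2y+n$ shows that $b_q(n^2-4)$ is the number of solutions of $y^2+ny+1\equiv0\Mod{q}$. Every solution is invertible, so
\begin{equation*}
b_q(n^2-4)=\frac1q\sum_{k\Mod{q}}S(k,k;q)\,e\left(\frac{kn}{q}\right).
\end{equation*}
Selberg's identity $S(k,k;q)=\sum_{d\mid(k,q)}d\,S(k^2/d^2,1;q/d)$ now gives $b_q(n^2-4)=\sum_{d\mid q}\nu_{q/d}(n)$. We insert this into \eqref{def:L}.
\end{proof}

\subsection{Soundararajan's inequality}
Assume GRH. For a fundamental discriminant $D>1$, real $t$ and $y\ge10$ we have
\begin{multline}\label{eq:sound}
\log|L(1/2+it,\chi_D)|\le\Re\sum_{2\le m\le y}\frac{\Lambda(m)\chi_D(m)}{m^{1/2+1/\log y+it}\log m}\,\frac{\log(y/m)}{\log y}\\
+O\left(\frac{\log(D(2+|t|))}{\log y}+1\right)
\end{multline}
with an absolute implied constant. This is the main proposition of \cite{Sou}, as extended in \cite[Theorem 2.1]{Cha}; see also \cite{Mun}.

For $y\ge2$ and $t\ne0$ we shall also use the unconditional estimate
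\begin{equation}\label{eq:cos}
\sum_{p\le y}\frac{\cos(2t\log p)}{p}=\log\left|\zeta\left(1+\frac{1}{\log y}+2it\right)\right|+O(1)\le Z(t)+O(1),
\end{equation}
where
\begin{equation*}
Z(t):=\log\left(|t|^{-1}+\log(3+|t|)\right).
\end{equation*}

\subsection{Multiplicative functions}
Let $F$ be multiplicative with $0\le F(m)\le\tau(m)^A$. Suppose that $x\ge2$, $x^{1/5}\le y\le x$, $r\le y^{1/2}$ and $(b,r)=1$. Shiu's theorem \cite{Shiu} gives
\begin{equation}\label{eq:shiu}
\sum_{\substack{x-y<m\le x\\ m\equiv b\Mod{r}}}F(m)\ll_A\frac{y}{\varphi(r)\log x}\exp\Biggl(\sum_{p\le x}\frac{F(p)}{p}\Biggr).
\end{equation}

\subsection{Kloosterman sums}
Let $\Kl(a;q):=q^{-1/2}S(a,1;q)$. For every integer $a$ we have the Weil bound $|\Kl(a;q)|\le\tau(q)$ and the twisted multiplicativity
\begin{equation}\label{eq:twist}
\Kl(a;rs)=\Kl(a\overline{s}^2;r)\Kl(a\overline{r}^2;s),\qquad (r,s)=1.
\end{equation}
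Write $\Kl(b^2;p)=2\cos\theta_{p,b}$ with $\theta_{p,b}\in[0,\pi]$. As $p\to\infty$, the angles $\theta_{p,b}$, $1\le b<p$, become equidistributed for the measure $\frac{2}{\pi}\sin^2\theta\,d\theta$. This is Katz's vertical Sato--Tate law \cite[Chapter 13]{Katz} restricted to squares; see \cite{Mic}, \cite{FM}. In particular,
\begin{equation}\label{eq:ST}
\lim_{p\to\infty}\frac{1}{p-1}\sum_{b=1}^{p-1}|\Kl(b^2;p)|=\kappa,\qquad \kappa:=\frac{8}{3\pi}.
\end{equation}

\subsection{Maass forms and the explicit formula}
Let $\{u_j\}$ be an orthonormal basis of Hecke--Maass cusp forms for $\PSL_2(\Z)$. We denote the Laplace eigenvalue of $u_j$ by $1/4+t_j^2$, where $t_j>1$, its Hecke eigenvalues by $\lambda_j(m)$, and its first Fourier coefficient by $\rho_j(1)$. Put $\alpha_j=|\rho_j(1)|^2/\cosh(\pi t_j)$. For $U\ge1$
\begin{equation}\label{eq:weyl}
\sum_{t_j\le U}1\ll U^2,\qquad \sum_{t_j\le U}\alpha_j\ll U^2.
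\end{equation}
The spectral large sieve \cite[Theorem 2]{DI} states that for $M\ge1/2$
\begin{equation}\label{eq:sieve}
\sum_{t_j\le U}\alpha_j\Biggl|\sum_{M<m\le2M}a_m\lambda_j(m)\Biggr|^2\ll(U^2+M^{1+\epsilon})\sum_{M<m\le2M}|a_m|^2.
\end{equation}
By \cite[Lemma 1]{Iwa}, for $1\le U\le x^{1/2}(\log x)^{-2}$
\begin{equation}\label{eq:explicit}
\Psi(x)=x+2\Re\sum_{t_j\le U}\frac{x^{1/2+it_j}}{1/2+it_j}+O\left(\frac{x\log^2x}{U}\right).
\end{equation}

\subsection{Kuznetsov trace formula}
For $\psi\in C_c^{\infty}(0,\infty)$ define
\begin{align*}
\psi^{disc}(t)&:=\frac{\pi i}{2\sinh(\pi t)}\int_0^{\infty}\bigl(J_{2it}(x)-J_{-2it}(x)\bigr)\psi(x)\frac{dx}{x},\\
\psi^{hol}(r)&:=\int_0^{\infty}J_{2r-1}(x)\psi(x)\frac{dx}{x}.
\end{align*}
For $m\ge1$ we have (see \cite[Theorem 16.5]{IK})
\begin{equation}\label{eq:kuz}
\sum_{q=1}^{\infty}\frac{S(m,1;q)}{q}\,\psi\left(\frac{4\pi\sqrt m}{q}\right)=\mathcal{D}(m)+\mathcal{C}(m)+\mathcal{H}(m),
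\end{equation}
where
\begin{align*}
\mathcal{D}(m)&=\sum_j\alpha_j\lambda_j(m)\psi^{disc}(t_j),\\
\mathcal{C}(m)&=\frac1\pi\int_{\R}\sum_{ab=m}\left(\frac ab\right)^{it}\frac{\psi^{disc}(t)}{|\zeta(1+2it)|^2}\,dt,\\
\mathcal{H}(m)&=\frac1\pi\sum_{r\ge1}(-1)^r(2r-1)\psi^{hol}(r)\sum_{f\in\mathcal{B}_{2r}}\omega_f\lambda_f(m).
\end{align*}
Here $\mathcal{B}_{2r}$ is the Hecke basis of holomorphic cusp forms of weight $2r$ and level one. The harmonic weights $\omega_f>0$ satisfy $\sum_{f\in\mathcal{B}_{2r}}\omega_f\ll1$, and $|\lambda_f(m)|\le\tau(m)$.

\section{Low and high frequencies}\label{sec:decomp}

For real $Y$ let
\begin{equation*}
R(Y):=\sum_{3\le n\le Y}2n\bigl(\mathscr{L}_{n^2-4}(1)-1\bigr).
\end{equation*}
Since $\mathscr{L}_{n^2-4}(1)\ll n^\epsilon$ and $\sqrt{n^2-4}=n+O(1/n)$, formula \eqref{eq:KB} gives
\begin{equation}\label{eq:PsiR}
\Psi(Y^2)=Y^2+R(Y)+O(Y^{1+\epsilon}),\qquad Y\ge3.
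\end{equation}
In this section we remove the low frequencies from $R(X)$ by the explicit formula and express the rest through Kloosterman sums.

\subsection{Decomposition of the moduli}
Fix a smooth function $W_0$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Then $W(y):=W_0(y)-W_0(2y)$ is supported on $[1/2,2]$. From now on $V$ and $V_0$ belong to $\{1,2,4,8,\ldots\}$. For $n\in\Z$ let
\begin{equation*}
P_n(V):=\sum_{q=1}^{\infty}\frac{\nu_q(n)}{q}\,W\left(\frac qV\right).
\end{equation*}
Trivially $P_n(V)\ll V$.

\begin{lem}\label{lem:P}
For $n\ge3$ we have
\begin{equation}\label{eq:Pbound}
P_n(V)\ll V^{-1/2}\int_{\R}\frac{|\mathscr{L}_{n^2-4}(1/2+it)|}{(1+|t|)^{3}}\,dt
\end{equation}
and
\begin{equation}\label{eq:Psum}
\mathscr{L}_{n^2-4}(1)=\zeta(2)\sum_{V\le V_0}P_n(V)+O\bigl(nV_0^{-1/2}\bigr).
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:nu} and Mellin inversion
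\begin{equation*}
P_n(V)=\frac{1}{2\pi i}\int_{(1)}\frac{\mathscr{L}_{n^2-4}(1+z)}{\zeta(2+2z)}\,\widetilde{W}(z)V^z\,dz.
\end{equation*}
For $\Re z\ge-1/2$ the function $1/\zeta(2+2z)$ is holomorphic and is $O((1+|z|)^{\epsilon})$. Moving the contour to $\Re z=-1/2$ gives \eqref{eq:Pbound}.

For $q\ge1$ we have $\sum_{V\le V_0}W(q/V)=W_0(q/V_0)$. We repeat the argument with $W_0$ in place of $W$. This time we cross the pole of $\widetilde{W}_0$ at $z=0$, which has residue $1$. Estimating the new integral by \eqref{eq:convex}, we get \eqref{eq:Psum}.
\end{proof}

\subsection{The sums $B(H,V)$}
We call a function $w$ \emph{admissible} if $\widehat{w}$ is smooth, is supported on $1\le|\xi|\le4$, and satisfies $\widehat{w}^{(j)}\ll_j1$ for all $j\ge0$. Then $w(u)\ll_A(1+|u|)^{-A}$. For an admissible $w$ and for
\begin{equation}\label{eq:ranges}
X^{1/4}\le H\le X^{2/3}\log X,\qquad V\le X^4,
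\end{equation}
we define
\begin{equation}\label{def:B}
B(H,V):=\sum_{n\in\Z}w\left(\frac{n-X}{H}\right)P_n(V),\qquad K:=\frac VH,\qquad T:=\frac XH.
\end{equation}
The terms with $|n-X|>X/2$ contribute $O(X^{-10})$ to \eqref{def:B}.

\begin{lem}\label{lem:poisson}
We have
\begin{equation}\label{eq:poisson}
B(H,V)=H\sum_{K/2\le|k|\le8K}\ \sum_{q=1}^{\infty}\frac{S(k^2,1;q)}{q^2}\,e\left(\frac{kX}{q}\right)\widehat{w}\left(-\frac{kH}{q}\right)W\left(\frac qV\right).
\end{equation}
In particular, $B(H,V)=0$ unless $K\ge1/8$.
\end{lem}

\begin{proof}
We insert \eqref{def:nu} and apply Poisson summation in the form
\begin{equation*}
\sum_{n\in\Z}w\left(\frac{n-X}{H}\right)e\left(\frac{kn}{q}\right)=H\sum_{k'\equiv k\Mod{q}}e\left(\frac{k'X}{q}\right)\widehat{w}\left(-\frac{k'H}{q}\right).
\end{equation*}
After summation over $k\Mod{q}$, the variable $k'$ runs over $\Z$. The supports of $\widehat{w}$ and $W$ restrict it to $K/2\le|k'|\le8K$.
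\end{proof}

\subsection{Decomposition of the cutoff}

\begin{lem}\label{lem:decomp}
We have
\begin{equation}\label{eq:decomp}
R(X)\ll X\sum_{H,V}|B(H,V)|+\frac{X^{4/3}}{\log X},
\end{equation}
where $H$ and $V$ run over the powers of two satisfying \eqref{eq:ranges}. Here $B(H,V)$ is formed with a function $w$ that depends on $H/X$ and is admissible with absolute constants.
\end{lem}

\begin{proof}
Fix a real Schwartz function $\Phi$ such that $\widehat{\Phi}$ equals $1$ on $[-1,1]$ and is supported on $[-2,2]$. Put
\begin{equation*}
R_H:=\int_{\R}R(X+Hu)\Phi(u)\,du.
\end{equation*}
Let $H_0$ and $H_1$ be the smallest and the largest power of two allowed by \eqref{eq:ranges}. Then
\begin{equation}\label{eq:telescope}
R(X)=\bigl(R(X)-R_{H_0/2}\bigr)+R_{H_1}+\sum_{H_0\le H\le H_1}\bigl(R_{H/2}-R_H\bigr).
\end{equation}
Since $R(X+y)-R(X)\ll(1+|y|)(X+|y|)^{1+\epsilon}$ and $\int\Phi=1$, the first term is $O(X^{5/4+\epsilon})$.

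Consider $R_{H_1}$ and let $T_1=X/H_1$. By \eqref{eq:PsiR} and \eqref{eq:explicit} with $U=X^{3/4}$, for $X/2\le Y\le2X$ we have
\begin{equation*}
R(Y)=2\Re\sum_{t_j\le X^{3/4}}\frac{Y^{1+2it_j}}{1/2+it_j}+O(X^{5/4+\epsilon}).
\end{equation*}
Fix a real smooth function $\Omega$ that is supported on $[1/2,2]$ and equals $1$ near $1$. Inserting the factor $\Omega(1+u/T_1)$ into the integral for $R_{H_1}$ costs $O(1)$, because $\Phi$ decays rapidly. Estimating trivially or integrating by parts twice, we find that
\begin{equation*}
\int_{\R}\left(1+\frac{u}{T_1}\right)^{1+2it}\Omega\left(1+\frac{u}{T_1}\right)\Phi(u)\,du\ll\min\left(1,\frac{T_1^2}{t^2}\right).
\end{equation*}
By \eqref{eq:weyl} it follows that
\begin{equation*}
R_{H_1}\ll X\sum_j\frac{1}{t_j}\min\left(1,\frac{T_1^2}{t_j^2}\right)+X^{5/4+\epsilon}\ll XT_1\ll\frac{X^{4/3}}{\log X}.
\end{equation*}

It remains to treat the last sum in \eqref{eq:telescope}. Let $w_0(u):=-\int_u^{2u}\Phi(v)\,dv$. Then $w_0'(u)=\Phi(u)-2\Phi(2u)$, so
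\begin{equation*}
\widehat{w}_0(\xi)=\frac{\widehat{\Phi}(\xi)-\widehat{\Phi}(\xi/2)}{2\pi i\xi}.
\end{equation*}
Therefore $w_0$ is admissible, and so is $w(u):=(1+uH/X)w_0(u)$. Interchanging summation and integration gives
\begin{equation*}
R_{H/2}-R_H=2X\sum_{n\ge3}w\left(\frac{n-X}{H}\right)\bigl(\mathscr{L}_{n^2-4}(1)-1\bigr).
\end{equation*}
With a negligible error we restrict this sum to $|n-X|\le X/2$. We apply \eqref{eq:Psum} with the largest $V_0\le X^4$, and then extend the sum to all $n\in\Z$. By Poisson summation $\sum_{n\in\Z}w((n-X)/H)=0$. Hence
\begin{equation*}
R_{H/2}-R_H=2\zeta(2)X\sum_{V\le X^4}B(H,V)+O(H).
\end{equation*}
Summing over $H$ proves \eqref{eq:decomp}.
\end{proof}

In the rest of the paper we assume \eqref{eq:ranges} and $K\ge1/8$.

\section{Absolute values of Kloosterman sums}\label{sec:kloost}

For $k=1$ the following bound is due to Fouvry and Michel \cite{FM}; compare also \cite{Sono}. We give a proof because uniformity in $k$ is needed.

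\begin{lem}\label{lem:abs}
Uniformly for $k\in\Z$ and $Q\ge3$ we have
\begin{equation*}
\sum_{q\le Q}|\Kl(k^2;q)|\ll Q(\log Q)^{\kappa-1+\epsilon}.
\end{equation*}
\end{lem}

\begin{proof}
We may suppose that $Q$ is large. Define $y$ by $\log y=\log Q/(\log\log Q)^2$. Write $q=rs$, where all prime factors of $r$ are at most $y$ and all prime factors of $s$ exceed $y$.

First let $r>Q^{1/3}$. By the Weil bound and Rankin's trick with $\eta=1/\log y$, these $q$ contribute
\begin{equation*}
\ll Q\log Q\sum_{r}\frac{\tau(r)}{r}\ll Q^{1-\eta/3}\log Q\prod_{p\le y}\left(1-p^{\eta-1}\right)^{-2}.
\end{equation*}
The product is $O(\log^2y)$ and $Q^{-\eta/3}=\exp(-(\log\log Q)^2/3)$. So this contribution is $O(Q/\log Q)$.

Now let $r\le Q^{1/3}$. By \eqref{eq:twist} we have $|\Kl(k^2;q)|\le|\Kl(k^2\overline{s}^2;r)|\,\tau(s)$. We split the sum over $s$ into reduced classes modulo $r$. By \eqref{eq:shiu}, the sum of $\tau(s)$ over those $s\le Q/r$ in one class that have no prime factor $p\le y$ is
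\begin{equation*}
\ll\frac{Q}{r\varphi(r)\log Q}\exp\Biggl(\sum_{y<p\le Q}\frac2p\Biggr)\ll\frac{Q(\log\log Q)^4}{r\varphi(r)\log Q}.
\end{equation*}
These $q$ therefore contribute
\begin{equation}\label{eq:smallr}
\ll\frac{Q(\log\log Q)^4}{\log Q}\sum_{r\le Q}\frac{g(r)}{r},\qquad g(r):=\frac{1}{\varphi(r)}\sum_{\substack{b\Mod{r}\\(b,r)=1}}|\Kl(k^2b^2;r)|.
\end{equation}
By \eqref{eq:twist} and the Chinese remainder theorem $g$ is multiplicative, and $g(p^a)\le a+1$. If $p\mid k$, then $g(p)=p^{-1/2}<\kappa$. If $p\nmid k$, then $g(p)$ is the average in \eqref{eq:ST}. Thus $g(p)\le\kappa+\epsilon/2$ for $p>p_0(\epsilon)$, uniformly in $k$. Bounding the sum in \eqref{eq:smallr} by its Euler product, we find that it is $O((\log Q)^{\kappa+\epsilon/2})$.
\end{proof}

\begin{cor}\label{cor:bound1}
We have $B(H,V)\ll(KH)^{1/2}(\log X)^{\kappa-1+\epsilon}$.
\end{cor}

\begin{proof}
There are at most $16K$ values of $k$ in \eqref{eq:poisson}, and $\log V\asymp\log X$. By Lemma \ref{lem:abs} each $k$ contributes $O(HV^{-1/2}(\log X)^{\kappa-1+\epsilon})$.
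\end{proof}

\section{Zagier $L$-series on the critical line}\label{sec:moment}

In this section $I$ is the set of integers in a subinterval of $[X/2,2X]$ of length $H$, and $\ell:=\log\log X$. We bound the first absolute moment of $\mathscr{L}_{n^2-4}(1/2+it)$ over $n\in I$.

\subsection{The square part of the discriminant}

\begin{lem}\label{lem:square}
For every $A>0$ we have $\sum_{n\in I}\tau(f_n)^A\ll_AH$.
\end{lem}

\begin{proof}
Let $m^*$ be the largest integer whose square divides $m$. The numbers $n-2$ and $n+2$ have no common odd prime factor, so $f_n$ divides $2(n-2)^*(n+2)^*$. By the Cauchy--Schwarz inequality it suffices to bound the sums of $\tau((n\pm2)^*)^{2A}$. The function $m\mapsto\tau(m^*)^{2A}$ is multiplicative and equals $1$ at primes. The claim follows from \eqref{eq:shiu}.
\end{proof}

\subsection{Short sums over primes}

\begin{lem}\label{lem:short}
Let $y\ge3$, and let $\beta_p$ be real numbers with $|\beta_p|\le p^{-1/2}$. Put
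\begin{equation*}
A(n):=\sum_{2<p\le y}\beta_p\left(\frac{n^2-4}{p}\right),
\end{equation*}
and let $v\ge\max(1,\sum_{2<p\le y}\beta_p^2)$. If $j\ge1$ is an integer with $y^{3j}\le H$, then for $U>0$
\begin{equation}\label{eq:tail}
\#\{n\in I:|A(n)|\ge U\}\ll H\left(\frac{2jv}{U^2}\right)^j.
\end{equation}
If $J\ge2$ is an even integer with $y^{2J}\le H$, then
\begin{equation}\label{eq:expmoment}
\sum_{\substack{n\in I\\|A(n)|\le J/8}}e^{A(n)}\ll He^{v/2}.
\end{equation}
The implied constants are absolute.
\end{lem}

\begin{proof}
Let $\mathbf{A}$ be the random variable $A(n)$, where $n$ is uniformly distributed modulo $\prod_{2<p\le y}p$. A product of Legendre symbols with moduli $p_1,\ldots,p_m$ is bounded by $1$ and has period $p_1\cdots p_m$ in $n$. Since $\sum_{2<p\le y}p|\beta_p|\le y^{3/2}$, expanding the power gives
\begin{equation}\label{eq:model2}
\sum_{n\in I}A(n)^m=H\,\mathbf{E}\,\mathbf{A}^m+O(y^{3m/2}),\qquad m\ge0.
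\end{equation}
The symbols in $\mathbf{A}$ are independent, lie in $[-1,1]$, and have mean $-1/p$. Thus $|\mathbf{E}\,\mathbf{A}|\le\sum_pp^{-3/2}<1$, and Hoeffding's lemma yields
\begin{equation}\label{eq:hoeffding}
\mathbf{E}\,e^{u|\mathbf{A}|}\le2\exp(u^2v/2+u),\qquad u>0.
\end{equation}

We use the inequality $x^{2j}\le(2j/(eu))^{2j}e^{u|x|}$ with $u=(2j/v)^{1/2}$. Together with \eqref{eq:hoeffding} it gives
\begin{equation*}
\mathbf{E}\,\mathbf{A}^{2j}\le2(2jv)^je^{-j+\sqrt{2j}}\ll(2jv)^j.
\end{equation*}
Now \eqref{eq:tail} follows from \eqref{eq:model2} and Markov's inequality.

Let $E_J(x)=\sum_{m\le J}x^m/m!$. As $J$ is even, $0\le E_J(x)\le e^{|x|}$ for all real $x$. For $|x|\le J/8$ we have $|e^x-E_J(x)|\le\sum_{m>J}(e/8)^m\le1$. By \eqref{eq:model2}, the sum in \eqref{eq:expmoment} is therefore at most
\begin{equation*}
\sum_{n\in I}\bigl(1+E_J(A(n))\bigr)\ll H+H\,\mathbf{E}\,e^{|\mathbf{A}|}+y^{3J/2}.
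\end{equation*}
By \eqref{eq:hoeffding} this is $O(He^{v/2})$.
\end{proof}

\subsection{The first moment}
For real $t$ and $y\ge10$ let
\begin{equation*}
A_y(n):=\sum_{2<p\le y}\frac{\cos(t\log p)}{p^{1/2+1/\log y}}\,\frac{\log(y/p)}{\log y}\left(\frac{n^2-4}{p}\right).
\end{equation*}
For brevity we write $\mathscr{L}(n):=|\mathscr{L}_{n^2-4}(1/2+it)|$.

\begin{lem}\label{lem:pointwise}
Assume GRH. There is an absolute constant $C_0\ge1$ such that for $n\in I$, $|t|\le X$ and $10\le y\le X$
\begin{multline}\label{eq:pointwise}
\log\mathscr{L}(n)\le A_y(n)+\frac12\sum_{p\le y}\frac{\cos(2t\log p)}{p}\\
+C_0\left(\log\tau(f_n)+\frac{\log X}{\log y}+\log\ell\right).
\end{multline}
\end{lem}

\begin{proof}
We combine the first inequality in \eqref{eq:convex} with \eqref{eq:sound}. Unless $p\mid2f_n$, we have $\chi_{D_n}(p)=\bigl(\frac{n^2-4}{p}\bigr)$. So the primes contribute $A_y(n)+O(1+\log\tau(f_n))$ to \eqref{eq:sound}. The squares of primes contribute
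\begin{equation*}
\frac12\sum_{p\le\sqrt y}\frac{\chi_{D_n}(p)^2\cos(2t\log p)}{p^{1+2/\log y}}\,\frac{\log(y/p^2)}{\log y}.
\end{equation*}
Replacing $\chi_{D_n}(p)^2$ by $1$ costs at most $\sum_{p\mid D_n}1/p\ll\log\ell$. Removing the smoothing factors and extending the sum to $p\le y$ costs $O(1)$ by Mertens' estimates. Higher prime powers contribute $O(1)$.
\end{proof}

\begin{lem}\label{lem:large}
Assume GRH. There is an absolute constant $C_1$ such that for $|t|\le X$ and $U\ge C_1\ell$
\begin{equation*}
\#\{n\in I:\log\mathscr{L}(n)>U\}\ll He^{-2U}.
\end{equation*}
\end{lem}

\begin{proof}
Let $C_1=\exp(400C_0)$. By \eqref{eq:convex} we have $\mathscr{L}(n)\le X$, so we may suppose that $U\le\log X$. We apply \eqref{eq:pointwise} with $y=X^{8C_0/U}$, which lies in $[10,X]$. Then $C_0\log X/\log y=U/8$ and
\begin{equation*}
\frac12\sum_{p\le y}\frac1p+C_0\log\ell\le\ell\le\frac U8.
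\end{equation*}
So $\log\mathscr{L}(n)>U$ forces $C_0\log\tau(f_n)\ge U/4$ or $A_y(n)\ge U/2$.

By Lemma \ref{lem:square} with $A=8C_0$, the first case occurs for $O(He^{-2U})$ values of $n$. For the second case we use \eqref{eq:tail} with $v=2\ell$ and $j=\lfloor U/(96C_0)\rfloor$. This is allowed because $y^{3j}\le X^{1/4}$. Since $j\ge U/(200C_0)$, the number of such $n$ is
\begin{equation*}
\ll H\left(\frac{16j\ell}{U^2}\right)^j\le HC_1^{-j}\le He^{-2U}.\qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{lem:moment}
Assume GRH. For all real $t\ne0$ we have
\begin{equation*}
\sum_{n\in I}|\mathscr{L}_{n^2-4}(1/2+it)|\ll H(\log X)^{1/4+\epsilon}\bigl(|t|^{-3/4}+|t|\bigr).
\end{equation*}
\end{lem}

\begin{proof}
For $|t|>X$ this follows from \eqref{eq:convex}, so let $|t|\le X$. We apply Lemma \ref{lem:large} with $U=C_1\ell+m$ for $m=0,1,2,\ldots$. It shows that the $n$ with $\mathscr{L}(n)>(\log X)^{C_1}$ contribute $O(H)$.

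Fix $0<\eta<1$, and put
\begin{equation*}
y:=X^{1/(\eta\ell)},\qquad z:=X^{1/\ell^2}.
\end{equation*}
Write $A_y=A'+A''$, where $A'$ contains the primes $p\le z$ and $A''$ contains the primes $z<p\le y$. Call $n\in I$ \emph{regular} if
\begin{equation}\label{eq:regular}
|A'(n)|\le\ell^{3/2},\qquad|A''(n)|\le\eta\ell,\qquad\tau(f_n)\le(\log X)^{\eta}.
\end{equation}

By \eqref{eq:tail} with $v=2\ell$ and $j=\lfloor\ell\rfloor$, the first condition fails for $O(H(4/\ell)^{\lfloor\ell\rfloor})$ values of $n$. For the second condition note that $\sum_{z<p\le y}1/p\le\ell^{1/2}$. We may therefore use \eqref{eq:tail} with $v=\ell^{1/2}$ and $j=\lfloor\eta\ell/12\rfloor$. It shows that the second condition fails for $O(H(\eta\ell^{1/2})^{-j})$ values of $n$. Both bounds are $O_\eta(H(\log X)^{-C_1})$. The same bound holds for the third condition, by Lemma \ref{lem:square} with $A=C_1/\eta$. Hence the irregular $n$ with $\mathscr{L}(n)\le(\log X)^{C_1}$ contribute $O_\eta(H)$.

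For regular $n$, it follows from \eqref{eq:pointwise}, \eqref{eq:cos} and \eqref{eq:regular} that
\begin{equation*}
\mathscr{L}(n)\ll_\eta(\log X)^{(2C_0+2)\eta}\,e^{Z(t)/2}\,e^{A'(n)}.
\end{equation*}
By \eqref{eq:cos}, the sum of the squares of the coefficients of $A'$ is at most
\begin{equation*}
\sum_{p\le z}\frac{\cos^2(t\log p)}{p}\le\frac{\ell}{2}+\frac{Z(t)}{2}+O(1).
\end{equation*}
Let $J=2\lceil4\ell^{3/2}\rceil$. Then $J/8\ge\ell^{3/2}$ and $z^{2J}\le H$. By \eqref{eq:expmoment} the regular $n$ contribute
\begin{equation*}
\ll_\eta H(\log X)^{1/4+(2C_0+2)\eta}\,e^{3Z(t)/4}.
\end{equation*}
Since $e^{3Z(t)/4}\ll|t|^{-3/4}+|t|$, it remains to take $\eta$ small.
\end{proof}

\begin{cor}\label{cor:bound2}
Assume GRH. Then $B(H,V)\ll(H/K)^{1/2}(\log X)^{1/4+\epsilon}$.
\end{cor}

\begin{proof}
In \eqref{def:B} we discard the terms with $|n-X|>X/2$. We cover the remaining range by consecutive subintervals of $[X/2,2X]$ of length $H$. By \eqref{eq:Pbound} and Lemma \ref{lem:moment}, on each of them
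\begin{equation*}
\sum_{n\in I}|P_n(V)|\ll HV^{-1/2}(\log X)^{1/4+\epsilon}.
\end{equation*}
We sum over the intervals using $w(u)\ll(1+|u|)^{-2}$, and note that $HV^{-1/2}=(H/K)^{1/2}$.
\end{proof}

\section{Special functions}\label{sec:special}

For $u\in\R$ and a choice of sign, define $\psi=\psi_{u,\pm}$ on $(0,\infty)$ by
\begin{equation}\label{def:psi}
\psi\left(\frac{4\pi\xi}{H}\right):=\xi^{1+iu}\,\widehat{w}(\mp\xi)\,e(\pm T\xi).
\end{equation}
This function is smooth and is supported on $[4\pi/H,16\pi/H]$.

\begin{lem}\label{lem:transforms}
For $r\ge1$ we have
\begin{equation}\label{eq:holbound}
\psi^{hol}(r)\ll\frac{(8\pi/H)^{2r-1}}{(2r-1)!}.
\end{equation}
For real $t\ne0$ we have
\begin{equation}\label{eq:discbound}
\psi^{disc}(t)\ll\frac{(1+|u|)^4}{T}\left(1+\frac{1}{|t|}\right)\left(1+\frac{|t|}{T}\right)^{-3}.
\end{equation}
\end{lem}

\begin{proof}
The bound \eqref{eq:holbound} follows from $|J_m(x)|\le(x/2)^m/m!$.

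The power series of the Bessel function can be written as
\begin{equation*}
J_{2it}(x)=\frac{(x/2)^{2it}}{\Gamma(1+2it)}\,G_t(x),\qquad G_t(x)=\sum_{m=0}^{\infty}\frac{(-x^2/4)^m}{m!\,(1+2it)_m}.
\end{equation*}
Since $|(1+2it)_m|\ge m!$, each derivative of $G_t$ is bounded on $[0,1]$, uniformly for real $t$. Moreover,
\begin{equation*}
\frac{1}{|\sinh(\pi t)\,\Gamma(1+2it)|}=\left(\frac{\coth(\pi t)}{\pi t}\right)^{1/2}.
\end{equation*}
Therefore
\begin{equation}\label{eq:disc1}
\psi^{disc}(t)\ll\bigl(|t|^{-1}+|t|^{-1/2}\bigr)\bigl(|\mathcal{I}(t)|+|\mathcal{I}(-t)|\bigr),
\end{equation}
where
\begin{equation*}
\mathcal{I}(t):=\int_1^4h(\xi)\exp\bigl(i(2t\log\xi\pm2\pi T\xi)\bigr)d\xi
\end{equation*}
and $h(\xi):=\xi^{iu}\widehat{w}(\mp\xi)G_t(4\pi\xi/H)$. The function $h$ is supported on $[1,4]$ and satisfies $h^{(j)}\ll_j(1+|u|)^j$.

Suppose that $|t|<T$ or $|t|>20T$. Then the first derivative of the phase is $\gg T+|t|$ in absolute value, and its higher derivatives are $O(|t|)$. Four integrations by parts give
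\begin{equation*}
\mathcal{I}(t)\ll(1+|u|)^4(T+|t|)^{-4}.
\end{equation*}
If $T\le|t|\le20T$, the second derivative of the phase has size $T$, and van der Corput's lemma gives
\begin{equation*}
\mathcal{I}(t)\ll(1+|u|)T^{-1/2}.
\end{equation*}
In both cases \eqref{eq:discbound} follows from \eqref{eq:disc1}.
\end{proof}

\section{Contribution of the discrete, continuous and holomorphic spectra}\label{sec:spectra}

\begin{lem}\label{lem:bound3}
If $K\le X^{1/10}$, then $B(H,V)\ll XH^{-1}K^{-1/2}$.
\end{lem}

\begin{proof}
We first separate the variables in \eqref{eq:poisson}. Replace $k$ by $\pm k$ with $k>0$, and put $\xi=kH/q$. Then
\begin{equation*}
\frac{H}{q^2}=\frac{\xi}{kq},\qquad\frac{kX}{q}=T\xi,\qquad W\left(\frac qV\right)=\frac{1}{2\pi}\int_{\R}\widetilde{W}(iu)\left(\frac{K\xi}{k}\right)^{iu}du.
\end{equation*}
With the notation \eqref{def:psi} this gives
\begin{equation}\label{eq:separated}
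B(H,V)=\frac{1}{2\pi}\sum_{\pm}\int_{\R}\widetilde{W}(iu)K^{iu}\,\Sigma_{\pm}(u)\,du,
\end{equation}
where
\begin{equation*}
\Sigma_\pm(u):=\sum_{K/2\le k\le8K}\frac{1}{k^{1+iu}}\sum_{q=1}^{\infty}\frac{S(k^2,1;q)}{q}\,\psi_{u,\pm}\left(\frac{4\pi k}{q}\right).
\end{equation*}
Since $\widetilde{W}(iu)$ decays rapidly, it suffices to show that
\begin{equation}\label{eq:goal}
\Sigma_\pm(u)\ll(1+|u|)^4\,TK^{-1/2}.
\end{equation}
We apply \eqref{eq:kuz} with $m=k^2$. Note that the test function does not depend on $k$, and that $T\ge X^{1/3}/\log X$.

We begin with the discrete spectrum. Let $U\ge T$. The integers $k^2$ lie in a bounded number of dyadic intervals and do not exceed $64X^{1/5}$. Also $\sum_kk^{-2}\ll1/K$. By the Cauchy--Schwarz inequality, \eqref{eq:weyl} and \eqref{eq:sieve}
\begin{equation*}
\sum_{t_j\le U}\alpha_j\Biggl|\sum_{K/2\le k\le8K}\frac{\lambda_j(k^2)}{k^{1+iu}}\Biggr|\ll U^2K^{-1/2}.
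\end{equation*}
We use this with $U=2^aT$ for $a\ge0$. By \eqref{eq:discbound} the discrete spectrum contributes
\begin{equation*}
\ll\frac{(1+|u|)^4}{T}\sum_{a\ge0}2^{-3a}(2^aT)^2K^{-1/2}\ll(1+|u|)^4\,TK^{-1/2}.
\end{equation*}

For the continuous spectrum we use \eqref{eq:discbound} together with
\begin{equation*}
\frac{1}{|\zeta(1+2it)|^{2}}\ll\min(t^2,|t|^{\epsilon}),\qquad\sum_{K/2\le k\le8K}\frac{\tau(k^2)}{k}\ll X^{\epsilon}.
\end{equation*}
Its contribution is $O((1+|u|)^4X^{2\epsilon})$. By \eqref{eq:holbound} the holomorphic spectrum contributes $O(X^{\epsilon}/H)$. Both are acceptable because $TK^{-1/2}\ge X^{1/4}$. This proves \eqref{eq:goal}.
\end{proof}

\section{Proof of main theorems}\label{sec:main}

\subsection{Combination of the three estimates}

\begin{lem}\label{lem:R}
Assume GRH. Then $R(X)\ll X^{4/3}(\log X)^{-\delta_0+\epsilon}$.
\end{lem}

\begin{proof}
We use Lemma \ref{lem:decomp}. The sum in \eqref{eq:decomp} has $O(\log^2X)$ terms, and only those with $K\ge1/8$ can be non-zero.

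Suppose that $H<X^{2/3}(\log X)^{-10}$ or $K>(\log X)^{10}$. By \eqref{eq:ranges} we then have $H/K\ll X^{2/3}(\log X)^{-9}$. So Corollary \ref{cor:bound2} gives $B(H,V)\ll X^{1/3}(\log X)^{-4}$. These terms contribute $O(X^{4/3}(\log X)^{-2})$ to \eqref{eq:decomp}.

The remaining pairs satisfy
\begin{equation*}
X^{2/3}(\log X)^{-10}\le H\le X^{2/3}\log X,\qquad 1/8\le K\le(\log X)^{10}.
\end{equation*}
There are $O((\log\log X)^2)$ of them. Corollary \ref{cor:bound1}, Corollary \ref{cor:bound2} and Lemma \ref{lem:bound3} all apply. Taking the geometric mean of these bounds with weights $1/2$, $1/6$ and $1/3$, we obtain
\begin{align*}
B(H,V)&\ll(KH)^{1/4}\left(\frac HK\right)^{1/12}\left(\frac{X}{HK^{1/2}}\right)^{1/3}(\log X)^{(\kappa-1)/2+1/24+\epsilon/2}\\
&=X^{1/3}(\log X)^{(\kappa-1)/2+1/24+\epsilon/2}.
\end{align*}
The lemma follows, since
\begin{equation*}
\frac{\kappa-1}{2}+\frac{1}{24}=\frac{4}{3\pi}-\frac{11}{24}=-\delta_0.\qedhere
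\end{equation*}
\end{proof}

\subsection{Proof of Theorems \ref{thm:main1} and \ref{thm:main2}}
Theorem \ref{thm:main1} follows from Lemma \ref{lem:R} and \eqref{eq:PsiR} with $Y=x^{1/2}$. By partial summation
\begin{equation*}
\sum_{3\le n\le X}\bigl(\mathscr{L}_{n^2-4}(1)-1\bigr)=\frac{R(X)}{2X}+\int_3^X\frac{R(Y)}{2Y^2}\,dY,
\end{equation*}
so Lemma \ref{lem:R} also gives Theorem \ref{thm:main2}. \qed

\subsection{Proof of Corollary \ref{cor:class}}
Let $\vartheta(x)$ be the sum of $\log N(P_0)$ over the primitive classes with $N(P_0)\le x$. Since $\Psi(x)=\sum_{m\ge1}\vartheta(x^{1/m})$, we have $\vartheta(x)=\Psi(x)+O(x^{1/2})$. By Theorem \ref{thm:main1} and partial summation, the number of primitive classes of norm at most $x$ is
\begin{equation*}
\li(x)+O\bigl(x^{2/3}(\log x)^{-1-\delta}\bigr).
\end{equation*}
By \cite{Sar}, the norms of the primitive classes are the numbers $\varepsilon_d^2$, each discriminant $d$ being counted $h(d)$ times. Taking $x=X^2$ completes the proof. \qed

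\end{document}
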